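\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\sa}{\mathsf{a}}
\renewcommand{\sb}{\mathsf{b}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{A.\arabic{fact}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{setting}{Setting}

\title{On the complexity threshold for the Liouville property\\ of topological full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

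\begin{abstract}
We show that the topological full group of a subshift with complexity $\rho$ has the Liouville property whenever $\liminf \rho(n)\log n/n^2=0$. This improves a theorem of Matte Bon, which requires $\rho(n)=o(n^2/\log^2n)$. The new condition is optimal up to a power of $\log\log n$: we construct a subshift of complexity $O(n^2(\log\log n)^{13}/\log n)$ whose full group carries a symmetric, finitely supported random walk of positive entropy.
\end{abstract}

\section{Introduction}

Topological full groups of minimal subshifts gave the first infinite, finitely generated, simple amenable groups, by work of Matui \cite{Matui} and Juschenko and Monod \cite{JM}. Matte Bon \cite{MB} proved that some of these groups have the stronger \emph{Liouville property}: for every symmetric, finitely supported probability measure $\mu$, bounded $\mu$-harmonic functions are constant on the subgroup generated by the support of $\mu$. His criterion is slow growth of the complexity of the subshift. He also asked how slowly the complexity can grow if the full group is not Liouville.

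We answer this question up to a power of $\log\log n$. The critical growth rate is $n^2/(\log n)^{1+o(1)}$.

\subsection{Subshifts, complexity, and random walk entropy}

A \emph{subshift} is a non-empty closed set $\Sigma$ of bi-infinite sequences over a finite alphabet with $\tau\Sigma=\Sigma$, where $(\tau x)_i=x_{i+1}$. Its \emph{complexity} $\rho(n)$ is the number of words of length $n$ that occur in $\Sigma$. The \emph{topological full group} $[[\tau]]$ consists of the homeomorphisms of $\Sigma$ of the form $g(x)=\tau^{k_g(x)}x$ with $k_g:\Sigma\to\Z$ continuous.

We write $H$ for Shannon entropy and $h(\mu)=\lim H(\mu^{*n})/n$. A finitely supported measure $\mu$ is Liouville if and only if $h(\mu)=0$ \cite{KV,Der}. For subshifts without isolated periodic points and symmetric, finitely supported $\mu$, the main theorem of \cite{MB} gives
\[H(\mu^{*n})\le C\rho(\lceil C\sqrt{n\log n}\rceil)\log n,\qquad\text{and } h(\mu)=0,\]
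under the assumption $\rho(n)=o(n^2/\log^2n)$. We know of no later improvement of this condition.

\begin{thm}\label{T:upper}
Let $(\Sigma,\tau)$ be any subshift, and let $\mu$ be a symmetric, finitely supported probability measure on $[[\tau]]$. There is $C>0$ such that for all $n\ge1$ and $N\ge2$
\begin{equation}\label{E:main}
H(\mu^{*n})\le C\Big(1+\frac n{N^2}\Big)\rho(N)\log N .
\end{equation}
In particular $H(\mu^{*n})=O(\rho(\lceil\sqrt n\rceil)\log n)$, and $[[\tau]]$ has the Liouville property if
\begin{equation}\label{E:cond}
\liminf_{n\to\infty}\frac{\rho(n)\log n}{n^2}=0 .
\end{equation}
\end{thm}

Thus we gain a logarithm, need small complexity only along a subsequence, and assume nothing about periodic points. The remaining logarithm cannot be removed.

\begin{thm}\label{T:lower}
There are a subshift $(\Sigma,\tau)$ without isolated periodic points and a symmetric, finitely supported probability measure $\mu$ on $[[\tau]]$ such that
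\[\rho(n)=O\Big(\frac{n^2(\log\log n)^{13}}{\log n}\Big)\qquad\text{and}\qquad h(\mu)>0 .\]
\end{thm}

In particular, $\rho(n)=o(n^2)$ does not imply the Liouville property, and the factor $\log N$ in \eqref{E:main} cannot be replaced by $\log N/(\log\log N)^{14}$.

\subsection{Amenability and return probabilities}

Liouville groups are amenable \cite{KV}. For symmetric $\mu$, Jensen's inequality gives $\mu^{*2n}(\mathrm{id})=\sum_g\mu^{*n}(g)^2\ge\exp(-H(\mu^{*n}))$. Hence Theorem \ref{T:upper} also improves the corresponding corollaries of \cite{MB}.

\begin{cor}
If \eqref{E:cond} holds, then $[[\tau]]$ is amenable. For any subshift and any $\mu$ as in Theorem \ref{T:upper}, there is $C>0$ such that $\mu^{*2n}(\mathrm{id})\ge\exp(-C\rho(\lceil\sqrt n\rceil)\log n)$ for $n\ge2$.
\end{cor}

Our two theorems do not quite meet, and the subshift of Theorem \ref{T:lower} is not minimal. We leave the following open.

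\begin{question}
Does $\rho(n)=O(n^2/\log n)$ imply the Liouville property? Is there a minimal subshift of subquadratic complexity whose full group is not Liouville?
\end{question}

\subsection{Outline of the proofs and structure of the paper}

As in \cite{MB}, we prove Theorem \ref{T:upper} by describing the random walk through its action on cylinders. In \cite{MB} the cylinders are so deep that all trajectories stay within them simultaneously, which costs a logarithm. We use cylinders of diffusive depth, and subdivide time for the trajectories that move too fast. This is related to the portraits and traverse counts of Bartholdi, Nekrashevych and Zheng \cite{BNZ} and of Matte Bon, Nekrashevych and Zheng \cite{MNZ}.

The walk in Theorem \ref{T:lower} is a diagonal product of variants of the mixer chain on $\Z$ studied by Yadin \cite{Yadin}. Diagonal products were used by Brieussel and Zheng \cite{BZ} to prescribe the entropy of random walks. We regard some of the coin tosses of the walk as a message, which we re-encode at a sequence of scales with a summable loss. In time $r^2$, each factor produces a permutation of about $r$ points. Such a permutation can store about $r\log r$ bits, so roughly $r/\log r$ factors should suffice, and they contribute $r^2/\log r$ words of length $r$. The encoding borrows two ideas from information theory: compression with side information, after Slepian and Wolf \cite{SW}, and Gallager's first moment analysis of sparse random codes \cite{Gal}.

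\medskip
\emph{Structure of the paper.} Section \ref{S:prelim} recalls a Gaussian estimate. Section \ref{S:upper} proves Theorem \ref{T:upper}, and Section \ref{S:lower}, which is independent of both, proves Theorem \ref{T:lower}. The Appendix collects the entropy inequalities that we use.

\section{Preliminaries}\label{S:prelim}

The following is a restatement of \cite[Proposition 2.3]{MB}, which rests on the estimates of Hebisch and Saloff-Coste \cite{HS}.

\begin{prop}\label{P:gauss}
Let $(X_j)$ be a Markov chain on $\Z$ started at $0$, with a symmetric kernel whose jumps have length at most $K$ and whose non-zero entries are at least $\delta$. There are $C,c>0$, depending only on $K$ and $\delta$, such that for all $n\geq1$ and $r>0$
\[\P\big(\max_{j\le n}|X_j|\ge r\big)\le C\exp(-cr^2/n).\]
\end{prop}

Let $\mu$ be as in Theorem \ref{T:upper}. Orbit cocycles need not be unique when there are periodic points, so we work with formal letters. For each $s$ in the support of $\mu$, fix a cocycle $k_s$ and introduce letters $s^+$ and $s^-$, each of probability $\mu(s)/2$. They represent $s$ and $s^{-1}$, with cocycles $k_s$ and $-k_s\circ s^{-1}$. A random letter then represents an element of law $\mu$. Choose an integer $K\geq 1$ such that these cocycles are bounded by $K$ and depend only on $x_{-K}\cdots x_K$.

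For $x\in\Sigma$, a letter with cocycle $k$ acts on $\Z$ by $i\mapsto i+k(\tau^ix)$, and $s^+$, $s^-$ act by mutually inverse maps. Attach an independent random letter to each interval $[t,t+1]$, $t\in\Z$. The \emph{trajectory of $(x,u)$} is the path in $\Z$ that is at $0$ at time $u$ and is moved by these letters, and by their inverses for times before $u$. Proposition \ref{P:gauss} applies to it in both time directions, with constants independent of $x$. Given the letters, the word $x_{-r-K}\cdots x_{r+K}$ determines the trajectory, in each direction, until it has left $[-r,r]$.

\section{Proof of Theorem \ref{T:upper}}\label{S:upper}

\begin{lemma}\label{L:upper}
There is $C>0$ such that $H(\mu^{*n})\le C\rho(2r+2K+1)\log r$ whenever $r\ge 2K$ is an integer and $n\le r^2$ is a power of two.
\end{lemma}

\begin{proof}
Let $g_n$ be the product of the letters in $[0,n]$. Let $I=[u,v]$ be a dyadic subinterval of $[0,n]$ of length $|I|\ge1$, and let $w$ be a word of length $2r+2K+1$ occurring in $\Sigma$. Take $x\in\Sigma$ with central word $w$. Call $(I,w)$ \emph{active} if the trajectory of $(x,u)$ has the following properties:
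\begin{itemize}
\item[(i)] it stays in $[-r,r]$ during $I$;
\item[(ii)] either $I=[0,n]$, or it is outside $[-r/2,r/2]$ at some time $t$ with $|t-u|\le2|I|$.
\end{itemize}
Let $Y_{I,w}$ be its position at time $v$ if $(I,w)$ is active, and set $Y_{I,w}=*$ otherwise. This does not depend on the choice of $x$.

We claim that the family $(Y_{I,w})$ determines $g_n$. Fix $x\in\Sigma$, and partition $[0,n]$ into the maximal dyadic intervals on which the trajectory of $(x,0)$ has diameter at most $r$. This is possible because $r\ge K$. Let $I=[u,v]$ be one of these intervals, and let $w$ be the central word of $g_ux$. Then (i) holds. So does (ii), because if $I\ne[0,n]$ then the trajectory has diameter greater than $r$ on the parent of $I$. Thus there is a chain of consecutive intervals from time $0$ to time $n$, each active for the central word of the current point. Such a chain can be found from $x$ and $(Y_{I,w})$, since each value $Y_{I,w}$ gives the next point. Any such chain ends at $g_nx$, which proves the claim.

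If $|I|=2^i<n$, Proposition \ref{P:gauss} and (ii) show that $(I,w)$ is active with probability at most $C_1\exp(-2c_1r^2/2^i)$. By Fact \ref{F:rare}, $H(Y_{I,w})\le C_2\exp(-c_1r^2/2^i)\log r$. There are at most $r^2/2^i$ intervals of length $2^i$, so
\[H(g_n)\le C_3\,\rho(2r+2K+1)\log r\Big(1+\sum_{i\geq 0:\,2^i\le r^2}\frac{r^2}{2^i}\exp(-c_1r^2/2^i)\Big).\]
The last sum is bounded independently of $r$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:upper}]
For bounded $N$, \eqref{E:main} follows from $H(\mu^{*n})\le nH(\mu)$. For large $N$, take $r=\lfloor N/3\rfloor$, and let $n'$ be the power of two in $(r^2/2,r^2]$. The sequence $H(\mu^{*n})$ is non-decreasing and subadditive, so $H(\mu^{*n})\le\lceil n/n'\rceil H(\mu^{*n'})$. Now \eqref{E:main} follows from Lemma \ref{L:upper}. Dividing by $n$ and letting $n\to\infty$ gives $h(\mu)\le C\rho(N)\log N/N^2$ for every $N\geq2$.
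\end{proof}

\section{An example: proof of Theorem \ref{T:lower}}\label{S:lower}

\subsection{The random walk}

Fix a sufficiently large even integer $r_0$, and set
\[p=1/r_0,\qquad \gamma_k=\lceil\log\log r_k\rceil,\qquad r_{k+1}=2\gamma_k^2r_k .\]
We will define finite families $\W_k$ of finite sets of positive integers, called \emph{patterns}, starting with $\W_0=\{\emptyset\}$. Each member of $\W_{k+1}$ will be a \emph{child} $W\cup\{y\}$ of some $W\in\W_k$, with $y\in[r_k,2r_k]$. Thus a pattern in $\W_k$ has $k$ elements, all at most $r_k/8$.

Let $x^W\in\{0,\sa,\sb\}^\Z$ have the letter $\sa$ at $0$, the letter $\sb$ at $-y$ for each $y\in W$, and $0$ elsewhere. Let $\Sigma$ be the closure of the orbits of the points $x^W$, $W\in\bigcup_k\W_k$. Define $a\in[[\tau]]$ by $a(x)=\tau x$ if $x_0=\sa$, $a(x)=\tau^{-1}x$ if $x_{-1}=\sa$, and $a(x)=x$ otherwise. Define $b$ in the same way using $\sb$. Both are involutions.

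Each step of the walk has a \emph{type} and an independent fair \emph{coin} $\xi\in\{0,1\}$:
\[\begin{array}{c|ccccc}
\text{type}&+&-&\mathsf B&\mathsf A&\text{idle}\\\hline
\text{probability}&1/4&1/4&1/4&p&1/4-p\\
\text{increment}&\tau^{-1}&\tau&b^\xi&a^\xi&\mathrm{id}
\end{array}\]
Let $\mu$ be the law of the increment. It is symmetric and finitely supported. Let $\omega$ record the types of all steps and the coins of the $\mathsf B$-steps.

The \emph{head} $S_t\in\Z$ moves by $\pm1$ at steps of type $\pm$, and stays put otherwise. We allow it to start anywhere. If it starts at distance $s$ from an integer and is stopped there, then it spends on average at most $4s$ steps at any given position.

Identify the orbit of $x^W$ with $\Z$ through $i\mapsto\tau^ix^W$, and think of its points as particles moved by the walk. A particle at $X_t$ is said to occupy the \emph{site} $X_t+S_t$. Sites change only at steps with coin $1$. Such an $\mathsf A$-step swaps the sites $S_t$ and $S_t+1$. Such a $\mathsf B$-step swaps the sites $S_t-y$ and $S_t-y+1$ for every $y\in W$.

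For an interval $Z$ of sites, the \emph{$Z$-dynamics} performs only the swaps between two sites of $Z$. A particle that never reaches an endpoint of $Z$ moves as in the full dynamics. To a time interval we associate the permutation of $Z$ that sends the final site of each particle to its initial site. With this convention, permutations of consecutive time intervals multiply from left to right.

\begin{setting}
Until the end of Subsection \ref{S:step}, we fix $k$ and write $r=r_k$, $R=r_{k+1}$, $\gamma=\gamma_k$. Let $\Lambda=\Lambda_k$, $\Lambda'$ and $\ell$ be the largest powers of two not exceeding $r^{0.9}$, $r^{0.8}$ and $r^{0.002}$, respectively. Set
\[D=r^{0.7},\qquad M=\gamma^4,\qquad d=\lfloor\ell/(100M)\rfloor,\qquad w_0=\lceil\Lambda\log^{-5}r\rceil .\]
Let $Z=\{0,\dots,\Lambda-1\}$, and cut it into intervals of length $\ell$, called \emph{cells}. Let $U\le\Sym(Z)$ be the group of permutations that preserve each cell. Implied constants do not depend on $k$ or $r_0$. A quantity is \emph{negligible} if it is $O(\Lambda\log^{-A}r)$ for every fixed $A$.
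\end{setting}

A \emph{visit} is a run of the head from $r/2$ until it hits $r$. An \emph{excursion} is a run from $r$ until it hits $r/2$. For $W\in\W_k$, swaps in $Z$ occur only while the head is in $[0,r/4]$. Let $\pi^W\in\Sym(Z)$ be the permutation produced by a visit, and set
\[H_k=H\big((\pi^W)_{W\in\W_k}\mid\omega\big).\]
Our aim is to keep $H_k/(\Lambda_kr_k)$ bounded away from zero, using few patterns.

\subsection{Two estimates on the particles}

In the $Z$-dynamics, call a particle \emph{wild} if it starts within $2D$ of an endpoint of $Z$, or if its site is ever more than $D/2$ from its initial site.

\begin{lemma}\label{L:wild}
Let $W$ belong to $\W_k$ or be a child of a member of $\W_k$. Run the head until it hits a given integer at distance at most $R$ from its starting point. The expected number of wild particles is $O(\Lambda r^{-0.2})$.
\end{lemma}

\begin{proof}
Until its site is an endpoint of $Z$, a particle $X_t$ is a nearest neighbour chain that crosses the edge $\{x,x+1\}$ with probability $1/4+\theta_x$. Here $\theta_0=p/2$, $\theta_{-y}=1/8$ for $y\in W$, and $\theta_x=0$ otherwise. Call an edge \emph{marked} if $\theta_x\neq0$. Define $\psi$ by
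\[\psi(0)=0,\qquad\psi(x+1)-\psi(x)=1/(1+4\theta_x).\]
Then $\psi(X_t)$ is a martingale, and so is $\psi(X_t)+S_t$. The latter differs from the site of the particle by at most $|W|+1\le\log r$. Its increments are at most $1$ in absolute value, and vanish unless $X_t$ is an endpoint of a marked edge.

Each marked edge touches $Z$ for at most $4R(\Lambda+1)$ steps on average. So the expected quadratic variations of these martingales, summed over all particles, total $O(\Lambda R\log r)$. By Doob's inequality, the expected number of wild particles is $O(D+\Lambda R\log r/D^2)=O(\Lambda r^{-0.2})$.
\end{proof}

Set $y_j=r+j\Lambda$ for $1\le j\le\gamma^5$. These will be the elements added to form children. The element $y_j$ causes swaps in $Z$ only when $S_t\in y_j+Z$. Hence it does nothing to $Z$ during a visit, and different values of $j$ use disjoint sets of coins.

\begin{lemma}\label{L:shuffle}
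Let $\lambda\in\Sym(Z)$ be the permutation produced by $y_j$ during an excursion. Let $\nu$ be its law given the types, and let $\bar\nu$ be the law of $u\lambda$ given the types, where $u$ is independent and uniform in $U$. Then $\E\,\KL(\nu\|\bar\nu)=O(\Lambda r^{-0.01})$.
\end{lemma}

\begin{proof}
Consider the particles that start at adjacent sites $z,z+1\in Z$. Say that they \emph{meet} if, at some $\mathsf B$-step, they occupy the two sites that $y_j$ may swap. Let $\varepsilon_z$ be the probability, given the types, that they never meet. Flipping the coin at the first meeting multiplies $\lambda$ on the left by the transposition $(z\ z{+}1)$. So $\nu$ is within $\varepsilon_z$, in total variation, of its translate by this transposition.

We first bound $\E\varepsilon_z$. Let $X_t<X'_t$ be the two particles, and let $\psi$ be as in the previous proof. Set $\Delta_t=\psi(X'_t)-\psi(X_t)$ up to the step at which they meet, and $\Delta_t=0$ afterwards. Stop when they meet, when the excursion ends, when one of them reaches an endpoint of $Z$, or when $\Delta_t\ge r^{0.02}$. At a meeting, the difference $\psi(X')-\psi(X)$ keeps or changes its sign with equal probability. Hence $\Delta_t$ is a non-negative martingale, with $\Delta_0\le1$ and increments at most $2$.

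It follows that $\Delta_t$ reaches $r^{0.02}$ with probability at most $r^{-0.02}$, and that its expected quadratic variation is at most $r^{0.02}+2$. Whenever $X_t=-y_j$, the next increment has variance at least $1/18$. So the expected number of such times before stopping is $O(r^{0.02})$.

On the other hand, from $r$ the head passes $r+r^{0.91}$ before hitting $r/2$ with probability $1-O(r^{-0.09})$. So with probability $1-O(r^{-0.05})$ it crosses $[r,r+r^{0.91}]$ upwards at least $r^{0.04}$ times during the excursion. Each crossing forces $X_t=-y_j$ at least once. By Markov's inequality, the process is stopped by the end of the excursion with probability $O(r^{-0.02})$. A particle that reaches an endpoint of $Z$ is wild, so Lemma \ref{L:wild} gives
\[\sum_z\E\varepsilon_z=O(\Lambda r^{-0.02}).\]

Now fix the types, and write $u=\prod_Cu_C$ as a product over cells. The factors are independent and commute. The chain rule for mutual information gives
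\[\KL(\nu\|\bar\nu)=I(u;u\lambda)\le\sum_CI\big(u_C;u\lambda\mid(u_{C'})_{C'\ne C}\big)=\sum_C\KL(\nu\|\nu_C),\]
where $\nu_C$ is the law of $u_C\lambda$. Every permutation of $C$ is a product of at most $\ell^2$ adjacent transpositions, so $\|\nu-\nu_C\|_{TV}\le\ell^2\sum_{z,z+1\in C}\varepsilon_z$. Also $\nu\le\ell!\,\nu_C$. Fact \ref{F:KL} yields $\KL(\nu\|\bar\nu)\le\ell^4\sum_z\varepsilon_z$, and $\ell^4\le r^{0.008}$.
\end{proof}

\subsection{The subshift and its complexity}

Suppose that $\W_k$ has been defined, and order it arbitrarily. Consider one visit. Call a site \emph{inner} if it is more than $D+1$ from the endpoints of $Z$. Define the \emph{masked} permutation $\tilde\pi^W$ on $Z$ as follows. If $z$ is inner and the particle ending at $z$ stayed within distance $D$ of $z$, then $\tilde\pi^W(z)=\pi^W(z)-z$. Otherwise $\tilde\pi^W(z)=*$. The number of stars is at most the number of wild particles. For inner $z$, the value $\tilde\pi^W(z)$ is a function of the swaps within distance $D+1$ of $z$, and this function commutes with translations.

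A \emph{window} is an interval of $\Lambda'$ inner sites which is a union of cells. Let $C$ be a cell in a window $J$. Let $\iota^W(C,J)$ be minus the logarithm of the conditional probability of the observed value of $\tilde\pi^W|_C$, given
\begin{equation}\label{E:context}
\omega,\qquad(\tilde\pi^V|_J)_{V<W},\qquad\text{and the values of $\tilde\pi^W$ on the cells of $J$ to the left of $C$}.
\end{equation}
Let $J_0$ be the leftmost window. Given $\omega$, the family $(\tilde\pi^W|_{J_0})_W$ depends only on the coins of the $\mathsf A$-steps made within distance $D+1$ of $J_0$. The expected number of these steps is $O(p\Lambda'r)$. By the chain rule,
\[\sum_{W\in\W_k}\sum_{C\subset J_0}\E\,\iota^W(C,J_0)=H\big((\tilde\pi^W|_{J_0})_W\mid\omega\big)=O(p\Lambda'r).\]
We may therefore fix a cell $C_0\subset J_0$ with
\begin{equation}\label{E:budget}
\sum_{W\in\W_k}\E\,\iota^W(C_0,J_0)=O(p\ell r).
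\end{equation}

\begin{defin}
A pattern $W\in\W_k$ is \emph{light} if $\E\,\iota^W(C_0,J_0)\le d\log\Lambda/M$, and \emph{heavy} otherwise. Set $q_W=\gamma$ if $W$ is light and $q_W=M$ if $W$ is heavy. Define
\[\W_{k+1}=\{W\cup\{y_j\}:\ W\in\W_k,\ 1\le j\le\gamma q_W\}.\]
\end{defin}

This completes the definition of $\Sigma$.

\begin{lemma}\label{L:complexity}
We have $|\W_k|\le pr_k$ for all $k$. The subshift $\Sigma$ has no isolated periodic points, and $\rho(n)=O(n^2(\log\log n)^{13}/\log n)$.
\end{lemma}

\begin{proof}
By \eqref{E:budget}, the number of heavy patterns is $O(p\ell rM/(d\log\Lambda))=O(p\gamma^8r/\log r)$. Each has $\gamma^5$ children, while a light pattern has $\gamma^2$. Thus $n_k=|\W_k|/r_k$ satisfies
\[n_0=p,\qquad n_{k+1}\le n_k/2+O(p\gamma_k^{11}/\log r_k).\]
For large $r_0$ this gives $n_k\le p$. Since $\gamma_k$ is non-decreasing and $\log r_{k+1}\le\frac32\log r_k$, it also gives $n_{k+1}=O(\gamma_k^{11}/\log r_k)$. Hence $|\W_{k+1}|=O(\gamma_k^{13}r_k/\log r_k)$.

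At most $2n+1$ words of length $n$ have fewer than two non-zero letters. Consider any other word of length $n$, occurring in some $x^W$. Its leftmost non-zero letter comes from an element $y\in W\cap[r_k,2r_k]$, for some $k$. The next one is at distance at least $r_k/2$, so $r_k\le2n$. The word is determined by the position of its leftmost non-zero letter and by $W\cap[0,2r_k]\in\W_{k+1}$. Therefore
\[\rho(n)\le2n+1+n\sum_{k:\,r_k\le2n}|\W_{k+1}|=O(n^2(\log\log n)^{13}/\log n).\]
The same observation shows that a point of $\Sigma$ with two non-zero letters contains exactly one $\sa$. So the only periodic point is the zero sequence, which is a limit of shifts of $x^\emptyset$.
\end{proof}

A cell $C=C_0+x$ is \emph{regular} if $J_C=J_0+x$ is a window; then $0\le x<\Lambda$. The other cells cover $O(\Lambda')$ sites. In a given visit, a cell $C$ is \emph{flagged} for $W$ if $W$ is heavy, or $C$ is not regular, or $\iota^W(C,J_C)>d\log\Lambda$.

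\begin{lemma}\label{L:flag}
If $W$ is light, each regular cell is flagged for $W$ with probability at most $2/M$.
\end{lemma}

\begin{proof}
For $C_0$, Markov's inequality gives the bound $1/M$. By translation, $\iota^W(C_0+x,J_0+x)$ has the law that $\iota^W(C_0,J_0)$ would have if the head ran from $r/2-x$ to $r-x$. We obtain such a run by starting the head at $r/2$, waiting until it hits $r/2-x$, and then following it until it hits $r-x$.

With probability $1-O(x/r)$, this run is contained in the visit that began at $r/2$, and the head stays above $r/4$ during the rest of that visit. This event depends only on $\omega$. On it, the run and the visit produce the same masked permutations on $J_0$, with the same conditional law given $\omega$. So the probability in question is at most $1/M+O(\Lambda/r)\le2/M$.
\end{proof}

\subsection{A decoding lemma}

The next lemma concerns only permutations of $Z$. Fix $1\le m\le M$ and $q\in\{\gamma,M\}$, and set $c=\gamma q$. An \emph{entry} is a pair $(i,z)$ with $1\le i\le m$ and $z\in Z$. A \emph{box} is a set of entries $\{i\}\times C$, where $C$ is a cell. Suppose that some boxes are declared flagged. Fix a family $\F\subset\Sym(Z)^m$ with the following property.
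\begin{itemize}
\item[(L)] Let $\{i\}\times C$ be an unflagged box. Among the $\pi'\in\F$ for which $\pi'_i$ has prescribed values to the left of $C$, the restriction $\pi'_i|_C$ takes at most $\Lambda^d$ values.
\end{itemize}
Fix also $\pi\in\F$. Given $\lambda_{i,j}\in\Sym(Z)$ for $1\le i<m$ and $1\le j\le c$, set
\[\Pi_j(\pi')=\pi'_1\lambda_{1,j}\pi'_2\cdots\lambda_{m-1,j}\pi'_m .\]
A \emph{$j$-thread} is a sequence of entries $(m,z_m),\dots,(1,z_1)$ with $z_i=\lambda_{i,j}\pi_{i+1}(z_{i+1})$. For each $j$, the $j$-threads partition the entries. A thread is \emph{bad} if more than $q$ of its entries lie in flagged boxes. Let $\mathcal E$ be the event that both of the following hold:
\begin{itemize}
\item for each $j$, there are at most $w_0/(4M)$ bad $j$-threads;
\item more than $\Lambda^{3w_0}$ elements $\pi'\in\F$ satisfy $\Pi_j(\pi')=\Pi_j(\pi)$ for all $j$.
\end{itemize}

\begin{lemma}\label{L:decode}
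Suppose that the $\lambda_{i,j}$ are independent, with laws invariant under left multiplication by $U$. Then $\P(\mathcal E)\le2\exp(-w_0)$.
\end{lemma}

\begin{proof}
We may write $\lambda_{i,j}=u_{i,j}\lambda'_{i,j}$, where the $u_{i,j}$ are independent and uniform in $U$, and condition on the $\lambda'_{i,j}$. For each $j$ we reveal the $u_{i,j}$ in decreasing order of $i$. We use the bound $\binom ns\le(3n/s)^s$. For a set $E$ of entries, let $\kappa_j(E)$ be the number of $j$-threads that meet $E$. Call $E$ \emph{admissible} if it has at most $d$ entries in each unflagged box.

\medskip\noindent\emph{Step 1: counting.}
For $\pi'\in\F$, let $E(\pi')=\{(i,z):\pi'_i(z)\ne\pi_i(z)\}$. Choose a maximal admissible subset $E'$ of $E(\pi')$, and call $|E'|$ the \emph{weight} of $\pi'$. We claim that at most $\Lambda^{3w}$ elements of $\F$ have weight $w$.

There are at most $(M\Lambda)^w$ choices for $E'$. Given $E'$, reconstruct each $\pi'_i$ cell by cell from the left. In an unflagged box containing $d$ entries of $E'$, property (L) leaves at most $\Lambda^d$ choices. In any other box, $E'$ contains all the entries of $E(\pi')$, and each has at most $\Lambda$ possible values. This proves the claim. In particular, at most $\Lambda^{3w_0}$ elements have weight less than $w_0$.

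\medskip\noindent\emph{Step 2: admissible sets meet many threads.}
Let $E$ be an admissible set of $v$ entries, all in unflagged boxes, and fix $j$. If $\kappa_j(E)\le v/2$, then at least $v/2$ entries of $E$ lie on a thread that has already met $E$ at a larger index. Before $u_{i,j}$ is revealed, at most $v$ threads have met $E$; number them in a fixed way. Any $s$ of them all meet $E$ at index $i$ with conditional probability at most $(d/\ell)^s$. Hence
\[\P(\kappa_j(E)\le v/2)\le\binom{Mv}{\lceil v/2\rceil}(d/\ell)^{\lceil v/2\rceil}\le(6Md/\ell)^{v/2}\le\exp(-v).\]
The probability that this happens for at least half of the values of $j$ is at most $2^c\exp(-cv/2)$. For $v\ge w_0/2$, the number of sets $E$ is at most $(6M\Lambda/w_0)^v=\exp(O(\gamma v))$. Since $c\ge\gamma^2$, a union bound shows that, outside an event of probability $\exp(-w_0)$, all these sets satisfy $\sum_j\kappa_j(E)\ge cv/4$.

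Suppose that this holds, and that the first condition in $\mathcal E$ holds. We claim that
\begin{equation}\label{E:expand}
\sum_j\kappa_j(E)\ge\gamma w/8\qquad\text{for every admissible $E$ of size $w\ge w_0$.}
\end{equation}
If at least half of $E$ lies in unflagged boxes, apply the previous paragraph to that part. Otherwise, fix $j$. At most $w_0/4$ entries lie on bad $j$-threads, so at least $w/4$ flagged entries of $E$ lie on other $j$-threads. Thus $\kappa_j(E)\ge w/(4q)$, and \eqref{E:expand} follows.

\medskip\noindent\emph{Step 3: errors rarely cancel.}
Fix $\pi'$ and $j$. We claim that for every $\kappa\ge0$
\begin{equation}\label{E:cancel}
\P\big(\Pi_j(\pi')=\Pi_j(\pi),\ \kappa_j(E(\pi'))=\kappa\big)\le\ell^{-\kappa/14}.
\end{equation}
Assume $\kappa\ge1$. Apply the factors of $\Pi_j(\pi)$ and of $\Pi_j(\pi')$ successively to each $z\in Z$. The two images of $z$ become different at some stage exactly when the thread starting at $(m,z)$ meets $E(\pi')$. On the event in \eqref{E:cancel} there are $\kappa$ such points $z$, and each pair of images must later be reunited.

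Just before $u=u_{i,j}$ is applied, list the pairs $(x,x')$ of distinct images. Such a pair is reunited at index $i$ if $\pi_i(ux)=\pi'_i(ux')$. Fix $s$ of these pairs. Each point of $Z$ belongs to at most two of them. Take a maximal subfamily of disjoint pairs that uses at most $\ell/2$ points of each cell, and let $s'$ be its size. At most $2s'$ other pairs share a point with it. Each remaining pair meets a cell in which at least $\ell/2-1$ points are used. There are at most $5s'/\ell$ such cells, each met by at most $2\ell$ pairs. Hence $s\le13s'$.

Reveal $u$ first at the points $x$ of the subfamily, and then at the points $x'$ one at a time. Each $ux'$ is uniform among at least $\ell/2$ values, of which at most one reunites the pair. So the $s$ pairs are all reunited with conditional probability at most $(2/\ell)^{s/13}$.

On the event in \eqref{E:cancel}, each list has at most $\kappa$ pairs, and there are at least $\kappa$ reunions in total. Specify $\kappa$ of them by their indices $i$ and their ranks in the lists. The probability in \eqref{E:cancel} is then at most $\binom{M\kappa}{\kappa}(2/\ell)^{\kappa/13}\le\ell^{-\kappa/14}$, as claimed.

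\medskip\noindent\emph{Conclusion.}
Suppose that $\mathcal E$ occurs and the exceptional event of Step 2 does not. By Step 1, some $\pi'$ of weight $w\ge w_0$ has $\Pi_j(\pi')=\Pi_j(\pi)$ for all $j$. By \eqref{E:expand}, it satisfies $\sum_j\kappa_j(E(\pi'))\ge\gamma w/8$. For a fixed $\pi'$, independence in $j$ and \eqref{E:cancel} bound the probability of this by
\[\ell^{-\gamma w/224}\Big(\sum_{\kappa\ge0}\ell^{-\kappa/28}\Big)^c\le2^c\ell^{-\gamma w/224}.\]
Finally $\sum_{w\ge w_0}\Lambda^{3w}2^c\ell^{-\gamma w/224}\le\exp(-w_0)$, because $\ell\ge\Lambda^{1/500}$ and $\gamma$ is large.
\end{proof}

\subsection{Passing to the next scale}\label{S:step}

\begin{prop}\label{P:step}
We have $\displaystyle\frac{H_{k+1}}{\Lambda_{k+1}r_{k+1}}\ge\frac{H_k}{\Lambda_kr_k}-\frac p{\log^3r_k}$.
\end{prop}

\begin{proof}
Run the head from $R/2$ to $R$. Let $\mathcal D$ be the resulting family of permutations of $\{0,\dots,\Lambda_{k+1}-1\}$, indexed by $\W_{k+1}$, so that $H_{k+1}=H(\mathcal D\mid\omega)$. Partition this interval into $\Lambda_{k+1}/\Lambda$ translates $z+Z$. For each translate, the run contains a random number $m$ of successive visits, each going from $z+r/2$ to $z+r$.

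Put $s=R-z-r/2$. By gambler's ruin, there is a first visit with probability $R/(2s)$, and each visit is the last with probability $r/(2s)\ge1/(4\gamma^2)$. Therefore
\begin{equation}\label{E:m}
\E m=R/r,\qquad\E[m\mathbf 1_{m>M}]\le(M+4\gamma^2)\exp(-\gamma^2/4).
\end{equation}
Let $\mathcal D_z$ be the family of permutations of $z+Z$ produced by these visits, for all $W\in\W_k$. Different visits and different translates use disjoint sets of $\mathsf A$-coins, so they are independent given $\omega$. Wald's identity gives
\[\frac{\Lambda_{k+1}}\Lambda\cdot\frac RrH_k=H\big((\mathcal D_z)_z\mid\omega\big)\le H_{k+1}+\sum_zH(\mathcal D_z\mid\mathcal D,\omega).\]
Since $|\W_k|\le pr$, it suffices to prove that $H(\mathcal D_z\mid\mathcal D,\omega)\le|\W_k|\Lambda\log^{-3}r$ for each $z$.

Translate so that $z=0$. Let the walk continue after the end of the run, so that there is an infinite sequence of alternating visits and excursions. Let $\pi_i^W$ and $\tilde\pi_i^W$ be the permutation and masked permutation of the $i$-th visit. By the chain rule, it suffices to prove for each $W\in\W_k$ that
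\begin{equation}\label{E:goal}
H\Big((\pi^W_i,\tilde\pi^W_i)_{i\le m}\ \Big|\ \mathcal D,\ \omega,\ (\pi^V_i,\tilde\pi^V_i)_{i\le m,\,V<W}\Big)\le\Lambda\log^{-3}r .
\end{equation}
Note that $m$ is determined by $\omega$. The event $m>M$ contributes a negligible amount by \eqref{E:m}, so we work on the event $1\le m\le M$. Write $\pi=(\pi^W_i)_{i\le m}$, $q=q_W$ and $c=\gamma q$. Let $\lambda_{i,j}$ be the permutation produced by $y_j$ during the $i$-th excursion. Flag the box $\{i\}\times C$ if $C$ is flagged for $W$ in the $i$-th visit.

\medskip\noindent\emph{Additional information.}
We may add the following to the conditioning in \eqref{E:goal}, at a negligible cost in entropy.
\begin{itemize}
\item[(a)] The stars of each $\tilde\pi^W_i$, and the values of $\pi^W_i$ at these sites. The cost is negligible by Lemma \ref{L:wild} and Fact \ref{F:rare}.
\item[(b)] The flags, which take at most $M\Lambda/\ell$ bits.
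\item[(c)] The permutations $\Pi_j(\pi)$ for $j\le c$.
\end{itemize}
To justify (c), consider the $Z$-dynamics of the child $W\cup\{y_j\}$ over the whole run. During visits $y_j$ does not act on $Z$, and outside visits only $y_j$ does. So the resulting permutation is $\Pi_j(\pi)$, multiplied on both sides by permutations determined by $\omega$. It agrees with the corresponding permutation in $\mathcal D$, except at the final sites of wild particles. By Lemma \ref{L:wild} and Fact \ref{F:rare}, its entropy given $\mathcal D$ is negligible, even after summing over $j\le\gamma^5$.

Let $\F$ be the set of $\pi'\in\Sym(Z)^m$ with the following two properties. First, $\pi'$ takes the values revealed in (a); we mask it at the same sites as $\pi$. Second, on each unflagged box $\{i\}\times C$, its masked value has conditional probability at least $\Lambda^{-d}$. This probability is the one in \eqref{E:context}, for the $i$-th visit and $J=J_C$, with the masked values of $\pi'_i$ used to the left of $C$. The family $\F$ is determined by the information now available. It contains $\pi$ and satisfies (L).

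Let $\mathcal B$ be the event that $1\le m\le M$ and more than $\Lambda^{3w_0}$ members of $\F$ are consistent with (c). The left side of \eqref{E:goal} is at most
\[3w_0\log\Lambda+\P(\mathcal B)M\Lambda\log\Lambda+\text{a negligible term}.\]
The first term is $O(\Lambda\log^{-4}r)$. It remains to show that $\P(\mathcal B)=O(\log^{-A}r)$ for every $A$. On $\mathcal B$, either some $j$ has more than $w_0/(4M)$ bad threads, or $\mathcal E$ occurs.

\medskip\noindent\emph{Bad threads.}
If $W$ is heavy, then $q=M$ and no thread is bad. Suppose that $W$ is light, and condition on all the steps outside visits. This fixes $m$ and the $\lambda_{i,j}$, and the visits remain independent with their original law. The entry at index $i$ of the $j$-thread starting at $(m,z)$ is determined by visits $i+1,\dots,m$. By Lemma \ref{L:flag}, this thread meets more than $\gamma$ flagged boxes with regular cells with probability at most $\binom M\gamma(2/M)^\gamma\le2^\gamma/\gamma!$.

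Only $O(M\Lambda')$ of the $j$-threads meet a cell that is not regular. Since $\gamma\ge\log\log r$, the expected total number of bad threads is negligible. By Markov's inequality, it exceeds $w_0/(4M)$ with probability $O(\log^{-A}r)$.

\medskip\noindent\emph{The event $\mathcal E$.}
Now condition instead on all the types, and on all the coins used during visits. This fixes $m$, $\pi$, the flags and $\F$. The $\lambda_{i,j}$ use disjoint sets of the remaining coins, so they are independent. Let $\nu_{i,j}$ be their laws. Under the product of the symmetrized laws $\bar\nu_{i,j}$, Lemma \ref{L:decode} bounds the probability of $\mathcal E$ by $2\exp(-w_0)$. By Fact \ref{F:KL}, its actual conditional probability is at most
\[\frac{\log2+\sum_{i\le M,\,j\le c}\KL(\nu_{i,j}\|\bar\nu_{i,j})}{w_0-\log2}.\]
By Lemma \ref{L:shuffle}, the expectation of this expression is $O(Mc\,r^{-0.01}\log^5r)$. This proves \eqref{E:goal}.
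\end{proof}

\subsection{End of the proof}

\begin{lemma}\label{L:start}
We have $H_0\ge\Lambda_0/25$.
\end{lemma}

\begin{proof}
Here $W=\emptyset$, so only $\mathsf A$-steps cause swaps. Let $0\le z\le\Lambda_0-2$. During a visit, the head reaches $z$ with probability at least $1/2$. Each step made at $z$ is an $\mathsf A$-step with probability $p$. With probability $\theta=1/(4(r_0-z))\in[p/4,p/2]$, it is instead a step after which the head does not return to $z$ during the visit. So exactly one $\mathsf A$-step is made at $z$ with probability at least $\frac12p\theta/(p+\theta)^2\ge1/14$.

In that case, the coin of this step is $0$ if and only if $\pi^\emptyset$ preserves $\{0,\dots,z\}$. Thus, given $\omega$, the permutation $\pi^\emptyset$ determines all these independent coins. Hence $H_0\ge(\Lambda_0-1)\log2/14\ge\Lambda_0/25$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}]
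By Lemma \ref{L:complexity}, it remains to show that $h(\mu)>0$. Since $r_k\ge16^kr_0$, we have $\sum_k\log^{-3}r_k\le1/50$ for large $r_0$. Lemma \ref{L:start} and Proposition \ref{P:step} then give
\begin{equation}\label{E:Hk}
H_k\ge\frac p{50}\Lambda_kr_k\qquad\text{for all }k.
\end{equation}

Fix $n\geq1$ and let $k$ be large. Cut time into consecutive epochs of $n$ steps. For each $W\in\W_k$, the permutation $\pi^W$ is the product of the permutations of $Z$ produced by the epochs that begin during the visit. Indeed, the last of these epochs causes no swap in $Z$. We bound the entropy, given $\omega$, of the family of permutations produced by one epoch. There are three cases, according to the initial position $s$ of the head.

If $s$ is within $5n$ of an endpoint of $Z$, the entropy is at most $n\log2$. The expected number of such epochs is $O(nr_k)$.

If $s$ lies outside $Z$ and farther from its endpoints, no $\mathsf A$-step acts on $Z$, and the entropy is zero.

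Otherwise $s$ lies in $Z$, more than $5n$ from its endpoints. Particles that start within $2n+1$ of $s$ move as in the full dynamics. Their final sites can be read from $\omega$ and the element of $[[\tau]]$ produced by the epoch. No $\mathsf A$-step affects the other particles, so their motion is determined by $\omega$. Conditionally on the past, the expected entropy is therefore at most $H(\mu^{*n})$. The head stays in $Z$ throughout such an epoch, so the expected number of these epochs is at most $2r_k\Lambda_k/n$.

Summing over epochs, we obtain
\[H_k\le2r_k\Lambda_k\frac{H(\mu^{*n})}n+O(n^2r_k).\]
Comparing with \eqref{E:Hk} and letting $k\to\infty$ gives $H(\mu^{*n})/n\ge p/100$. This holds for every $n$, so $h(\mu)\ge p/100$.
\end{proof}

\section*{Appendix: some entropy inequalities}

\begin{fact}\label{F:rare}
\begin{enumerate}
\item If $Y\ne*$ with probability at most $\theta$, and $Y$ takes at most $N$ values other than $*$, then $H(Y)\le2\sqrt\theta+\theta\log N$.
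\item A random partial map from a set of size $\Lambda$ to itself, whose domain has expected size $s$, has entropy at most $\log(\Lambda+1)+2s\log\Lambda$.
\end{enumerate}
\end{fact}

\begin{proof}
For the first statement, reveal whether $Y=*$, which has entropy at most $2\sqrt\theta$, and then reveal $Y$. For the second, reveal the size of the domain, and then list the arguments and values.
\end{proof}

For probability measures $P,Q$ on a finite set, we write $\KL(P\|Q)=\sum_xP(x)\log(P(x)/Q(x))$ and $\|P-Q\|_{TV}=\sum_x(P(x)-Q(x))_+$.

\begin{fact}\label{F:KL}
\begin{enumerate}
\item If $P\le BQ$, then $\KL(P\|Q)\le(1+\log B)\|P-Q\|_{TV}$.
\item For every event $E$, we have $P(E)\log(1/Q(E))\le\KL(P\|Q)+\log2$.
\end{enumerate}
\end{fact}

\begin{proof}
The first statement follows from $f\log f\le(1+\log B)(f-1)_+$ for $0\le f\le B$. The second follows because relative entropy does not increase on passing to the partition $\{E,E^c\}$, whose $P$-entropy is at most $\log2$.
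\end{proof}

\begin{thebibliography}{MNZ}

\bibitem[BNZ]{BNZ} L. Bartholdi, V. Nekrashevych and T. Zheng, \emph{Growth of groups with linear Schreier graphs}, arXiv:2205.01792.

\bibitem[BZ]{BZ} J. Brieussel and T. Zheng, \emph{Speed of random walks, isoperimetry and compression of finitely generated groups}, Ann. of Math. 193 (2021).

\bibitem[Der]{Der} Y. Derriennic, \emph{Quelques applications du th\'eor\`eme ergodique sous-additif}, Ast\'erisque 74 (1980).

\bibitem[Gal]{Gal} R. G. Gallager, \emph{Low-density parity-check codes}, MIT Press, 1963.

\bibitem[HS]{HS} W. Hebisch and L. Saloff-Coste, \emph{Gaussian estimates for Markov chains and random walks on groups}, Ann. Probab. 21 (1993).

\bibitem[JM]{JM} K. Juschenko and N. Monod, \emph{Cantor systems, piecewise translations and simple amenable groups}, Ann. of Math. 178 (2013).

\bibitem[KV]{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).

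\bibitem[Mat]{Matui} H. Matui, \emph{Some remarks on topological full groups of Cantor minimal systems}, Internat. J. Math. 17 (2006).

\bibitem[MB]{MB} N. Matte Bon, \emph{Subshifts with slow complexity and simple groups with the Liouville property}, Geom. Funct. Anal. 24 (2014); arXiv:1402.2234.

\bibitem[MNZ]{MNZ} N. Matte Bon, V. Nekrashevych and T. Zheng, \emph{Liouville property for groups and conformal dimension}, arXiv:2305.14545.

\bibitem[SW]{SW} D. Slepian and J. K. Wolf, \emph{Noiseless coding of correlated information sources}, IEEE Trans. Inform. Theory 19 (1973).

\bibitem[Yad]{Yadin} A. Yadin, \emph{Rate of escape of the mixer chain}, Electron. Commun. Probab. 14 (2009).

\end{thebibliography}

\end{document}
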